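\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Quasi-extreme multipliers]{Quasi-extreme multipliers of the Drury-Arveson space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jury and Martin that a contractive multiplier $b$ of the Drury-Arveson space is quasi-extreme exactly when no nonzero multiplier $a$ makes $\binom{b}{a}$ a contractive column.
\end{abstract}

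\maketitle

\section{Introduction}

\emph{Quasi-extreme} multipliers of the Drury-Arveson space $H^2_d$ were introduced in \cite{Jur} and \cite{JM-AC} as several-variable counterparts of the extreme points of the unit ball of $H^\infty$. (Definitions are in Section~\ref{sec:review}.) This note contains a simple proof of the main result of Jury and Martin's paper \cite{JM}:

\begin{thm}\label{thm-main}
Let $b$ be a contractive multiplier of $H^2_d$. Then $b$ fails to be quasi-extreme if and only if some nonzero multiplier $a$ satisfies
\begin{equation}\label{column}
M_a^*M_a+M_b^*M_b\leq I.
\end{equation}
\end{thm}

As in \cite{JM}, there is an immediate consequence for extreme points. Its converse was later proved by Hartz \cite{Har}.

\begin{cor}
Quasi-extreme multipliers are extreme points of the closed unit ball of the multiplier algebra of $H^2_d$.
\end{cor}
\begin{proof}
If $b+a$ and $b-a$ are contractive multipliers, the parallelogram law gives \eqref{column}. For quasi-extreme $b$ this forces $a=0$.
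\end{proof}

The proof in \cite{JM} obtains $a$ by passing to the Herglotz space of $b$, building from it a special solution of the Gleason problem in the de Branges-Rovnyak space $\Hb$, computing the defect operator of that solution, and checking entry by entry that a certain colligation is isometric. For the converse it lifts $a$ and $b$ to the full Fock space by commutant lifting, in order to arrange that $a(0)\neq0$, and then solves a Gleason problem in a vector-valued de Branges-Rovnyak space. Both halves draw on earlier characterizations of quasi-extremity. A Fock space version of the theorem, set in noncommutative reproducing kernel Hilbert spaces, appears in \cite[Theorem 6.4]{JM-CE}; see also \cite{JM-SH}.

Here each half comes from one observation.
\begin{itemize}
\item If $b\in\Hb$, the reproducing property says that the vector $(-b,1)\in\Hb\oplus\C$ is orthogonal to every $(k^b_w,b(w)^*)$. These vectors span the range of the usual ``lurking isometry'' of $b$. So that operator has room for one more column, and the new column produces $a$.
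\item If $p$ is the lowest-order homogeneous term of a nonzero multiplier $a$, then $M_a^*p$ is a nonzero constant. Testing \eqref{column} against $p$ gives $b\in\Hb$, whether or not $a(0)=0$.
\end{itemize}
No Herglotz space, Fock space or lifting theorem is needed, and no result of \cite{Jur,JM-AC,JM} is assumed. We use only three textbook facts about kernels. The lurking isometry and the kernel identity \eqref{kernel-identity} are standard devices of realization theory \cite{BTV,BBF}, and we derive them where they are used. The function $a$ we obtain is the one found in \cite{JM}; our contribution is the shorter argument.

Section~\ref{sec:review} contains the definitions. In Section~\ref{sec:non-qe} we set up the lurking isometry and read off the known fact that $b$ is quasi-extreme exactly when $b\notin\Hb$. The two halves of Theorem~\ref{thm-main} are then Propositions~\ref{prop-a} and~\ref{prop-converse}, proved in Sections~\ref{sec:a} and~\ref{sec:converse}.

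\section{Kernels, multipliers, and quasi-extremity}\label{sec:review}

Inner products are linear in the first variable, and $\lambda^*$ is the conjugate of $\lambda\in\C$. For $z,w$ in the open unit ball $\B^d\subset\C^d$ put $zw^*=\sum_j z_jw_j^*$. The space $H^2_d$ is the Hilbert function space on $\B^d$ with kernel $k_w(z)=(1-zw^*)^{-1}$. In particular $k_0=1$, so $\ip{f}{1}=f(0)$. A \emph{multiplier} is a function $b$ for which $M_b:f\mapsto bf$ is a bounded operator on $H^2_d$; then $M_b^*k_w=b(w)^*k_w$. The three facts we use are the following (see \cite{PR}).
\begin{itemize}
\item[(A)] Homogeneous polynomials of different degrees are orthogonal in $H^2_d$, and each $f\in H^2_d$ is the norm-convergent sum of its homogeneous terms.
\item[(B)] A column $\Phi$ of $n$ functions on $\B^d$ multiplies $H^2_d$ contractively into $H^2_d\otimes\C^n$ if and only if the kernel $(I_n-\Phi(z)\Phi(w)^*)/(1-zw^*)$ is positive.
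\item[(C)] The product of a positive scalar kernel and a positive matrix-valued kernel is positive (the Schur product theorem).
\end{itemize}

From now on $b$ is a multiplier with $\|M_b\|\leq1$; it may be constant. By (B) the kernel
\[
k^b_w(z)=k^b(z,w)=\frac{1-b(z)b(w)^*}{1-zw^*}
\]
is positive. Its Hilbert function space is $\Hb$, with norm $\|\cdot\|_b$ and inner product $\ip{\cdot}{\cdot}_b$. A tuple $(b_1,\dots,b_d)\in\Hb^d$ is \emph{admissible} if
\[
\sum_{j=1}^d z_jb_j(z)=b(z)-b(0)\qquad\text{and}\qquad \sum_{j=1}^d\|b_j\|_b^2\leq 1-|b(0)|^2 ,
\]
and it is \emph{extremal} if, in addition, the inequality is an equality.

\begin{defn}
The multiplier $b$ is \emph{quasi-extreme} if it has exactly one admissible tuple, and that tuple is extremal.
\end{defn}

This is the formulation of \cite[Definition 6.3]{MR}. In \cite{JM} the definition is stated as (iv) below and is used in the forms (ii) and (iii). (For $d=1$ condition (iv) holds for every $b$, so there it must be replaced by (ii) or (iii).) The next proposition shows that these versions agree. It is known from \cite{Jur,JM-AC}, and we prove it in the next section.

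\begin{prop}\label{prop-qe}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $b$ is quasi-extreme;
\item[(ii)] every admissible tuple is extremal;
\item[(iii)] $b\notin\Hb$.
\end{itemize}
If $d\geq2$, they are also equivalent to:
\begin{itemize}
\item[(iv)] there is exactly one admissible tuple.
\end{itemize}
\end{prop}

\section{The lurking isometry and non-quasi-extreme $b$}\label{sec:non-qe}

For $f\in\Hb$ write $w^*f=(w_1^*f,\dots,w_d^*f)\in\Hb^d$, and set
\[
u_w=(w^*k^b_w,\,1)\in\Hb^d\oplus\C,\qquad v_w=(k^b_w,\,b(w)^*)\in\Hb\oplus\C .
\]
By the definition of $k^b$,
\[
\ip{u_w}{u_z}=zw^*k^b(z,w)+1=k^b(z,w)+b(z)b(w)^*=\ip{v_w}{v_z}.
\]
Hence there is a partial isometry $V:\Hb^d\oplus\C\to\Hb\oplus\C$ with $Vu_w=v_w$, whose initial and final spaces are the closed spans of the $u_w$ and of the $v_w$. The reproducing property reads
\begin{equation}\label{reproduce}
\ip{(f_1,\dots,f_d,\mu)}{u_z}=\sum_{j=1}^d z_jf_j(z)+\mu,\qquad \ip{(f,\lambda)}{v_z}=f(z)+\lambda b(z).
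\end{equation}
Thus $(f,\lambda)$ is orthogonal to $\ran V$ exactly when $f=-\lambda b$; that is,
\begin{equation}\label{range}
(\ran V)^\perp=\begin{cases}\{0\}&\text{if } b\notin\Hb,\\ \C\cdot(-b,1)&\text{if } b\in\Hb.\end{cases}
\end{equation}
(For $d=1$ this dichotomy is part of classical de Branges-Rovnyak theory, surveyed in \cite{BB}. An analogue for the Herglotz space appears in \cite[Section 2]{JM-AC} and \cite[Section 3]{JM}.)

\begin{proof}[Proof of Proposition~\ref{prop-qe}]
By \eqref{reproduce}, admissible tuples correspond bijectively to vectors $x=(b_1,\dots,b_d,\mu)$ such that $\|x\|\leq1$ and $\ip{x}{u_z}=b(z)$ for all $z$; note that $z=0$ forces $\mu=b(0)$. The tuple is extremal exactly when $\|x\|=1$. Let $e=(0,1)\in\Hb\oplus\C$. Since $\ip{V^*e}{u_z}=\ip{e}{v_z}=b(z)$, the vectors in question are
\[
x=V^*e+y,\qquad y\in\ker V,\qquad \|x\|^2=\|V^*e\|^2+\|y\|^2\leq1 .
\]

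If $b\notin\Hb$, then $V$ is onto by \eqref{range}. So $\|V^*e\|=1$, and $y=0$ is the only choice. Thus (iii) implies (i), which trivially implies (ii) and (iv).

If $b\in\Hb$, then $e\notin\ran V$, because $e$ is not orthogonal to $(-b,1)$. So $\|V^*e\|<1$ and (ii) fails. To see that (iv) fails too when $d\geq2$, we need only a nonzero $y\in\ker V$. For any $x\in\Hb^d\oplus\C$, the function $z\mapsto\ip{x}{u_z}=\ip{Vx}{v_z}$ has the form $f+\lambda b$ with $f\in\Hb$, so it lies in $\Hb$. By \eqref{reproduce} this gives first $1\in\Hb$, and then $z_j\in\Hb$ for each $j$. Now take $y=(z_2,-z_1,0,\dots,0)$.
\end{proof}

\section{Construction of the $a$-function}\label{sec:a}

In view of Proposition~\ref{prop-qe}, the following is one half of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-a}
If $b\in\Hb$, then \eqref{column} holds for a multiplier $a$ with $a(0)=(1+\|b\|_b^2)^{-1/2}$.
\end{prop}

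\begin{proof}
Put $a_0=(1+\|b\|_b^2)^{-1/2}$ and $\eta=a_0(-b,1)$. By \eqref{range}, $\eta$ is a unit vector orthogonal to $\ran V$. Therefore
\[
W:\Hb^d\oplus\C^2\to\Hb\oplus\C,\qquad W(F,s,t)=V(F,s)+t\eta,
\]
is a contraction. It satisfies
\begin{equation}\label{b-eq}
W(w^*k^b_w,1,0)=(k^b_w,\,b(w)^*).
\end{equation}
Define $h_w\in\Hb$ and $a(w)\in\C$ by the companion equation
\begin{equation}\label{a-eq}
W(w^*h_w,0,1)=(h_w,\,a(w)^*).
\end{equation}
This has a unique solution, since the map sending $h$ to the first component of $W(w^*h,0,1)$ has Lipschitz constant at most $|w|<1$. At $w=0$ the left side is $\eta$, so $a(0)=a_0$.

Let $\Phi=\binom{b}{a}$ and $\Gamma_w=\begin{bmatrix}k^b_w&h_w\end{bmatrix}:\C^2\to\Hb$. Together, \eqref{b-eq} and \eqref{a-eq} say that
\[
WE_w=\begin{bmatrix}\Gamma_w\\ \Phi(w)^*\end{bmatrix},\qquad\text{where}\quad E_w=\begin{bmatrix}w^*\Gamma_w\\ I_2\end{bmatrix}.
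\]
Hence $E_z^*(I-W^*W)E_w=zw^*\,\Gamma_z^*\Gamma_w+I_2-\Gamma_z^*\Gamma_w-\Phi(z)\Phi(w)^*$, or
\begin{equation}\label{kernel-identity}
\frac{I_2-\Phi(z)\Phi(w)^*}{1-zw^*}=\Gamma_z^*\Gamma_w+\frac{E_z^*(I-W^*W)E_w}{1-zw^*}.
\end{equation}
Since $I-W^*W\geq0$, the right side is a positive kernel by (C). By (B), $\Phi$ is a contractive multiplier, which is \eqref{column}.
\end{proof}

{\em Remark:} The adjoint $W^*$ is the colligation $\widetilde{\mathbf U}$ of \cite[Section 4]{JM}. There it is assembled from its entries, and each entry has to be analyzed. Writing it as $\begin{bmatrix}V&\eta\end{bmatrix}^*$ makes its contractivity evident, and the entries are never needed.

\subsection{A formula for $a$, and the case of the disk}

This subsection is not used in the proof of Theorem~\ref{thm-main}. Taking the inner product of \eqref{a-eq} with $v_z$, and then with $\eta$, gives
\[
zw^*h_w(z)=h_w(z)+a(w)^*b(z),\qquad 1=a_0\bigl(a(w)^*-\ip{h_w}{b}_b\bigr).
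\]
The first equation says that $h_w=-a(w)^*bk_w$, and the second then rules out $a(w)=0$. So $bk_w\in\Hb$, and
\[
a(w)=\frac{(1+\|b\|_b^2)^{1/2}}{1+\ip{b}{bk_w}_b}.
\]

When $d=1$, \eqref{column} means that $|a|^2\leq1-|b|^2$ a.e.\ on the circle. Thus $\log(1-|b|^2)$ is integrable, and there is an outer function $\alpha$ with $|\alpha|^2=1-|b|^2$ a.e.\ and $\alpha(0)>0$. We have $|a/\alpha|\leq1$ in the disk, while $\alpha(0)\leq a(0)$ by Proposition~\ref{prop-converse} below. The maximum principle gives $a=\alpha$. In \cite{JM} this identification is made through Sarason's formula for the Taylor coefficients of $\alpha$.

\section{End of the proof of Theorem~\ref{thm-main}}\label{sec:converse}

\begin{prop}\label{prop-converse}
Suppose that a nonzero multiplier $a$ satisfies \eqref{column}, and let $p$ be its nonzero homogeneous term of lowest degree. Then $b\in\Hb$, and $1+\|b\|_b^2\leq\|p\|^{-2}$.
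\end{prop}

\begin{proof}
For $f\in H^2_d$, the homogeneous term of $af$ of degree $\deg p$ is $f(0)p$. By (A), $\ip{af}{p}=\|p\|^2\ip{f}{1}$. So $q=p/\|p\|^2$ satisfies $M_a^*q=1$. By \eqref{column} the row $\begin{bmatrix}M_b^*&M_a^*\end{bmatrix}$ is a contraction, and applying it to $(g,q)$ gives
\[
\|M_b^*g+1\|^2\leq\|g\|^2+\|p\|^{-2}\qquad(g\in H^2_d).
\]
With $C=\|p\|^{-2}-1$, this expands to
\[
2\operatorname{Re}\ip{g}{b}\leq\|g\|^2-\|M_b^*g\|^2+C .
\]
Since this holds for every scalar multiple of $g$, we have $C\geq 0$ and $|\ip{g}{b}|^2\leq C\,(\|g\|^2-\|M_b^*g\|^2)$. For a finite sum $g=\sum_w c_wk_w$ the last inequality reads
\[
\Bigl|\sum_w c_w\,b(w)^*\Bigr|^2\leq C\,\Bigl\|\sum_w c_wk^b_w\Bigr\|_b^2 .
\]
So $k^b_w\mapsto b(w)^*$ extends to a linear functional on $\Hb$ of norm at most $\sqrt C$. Its representing vector $h\in\Hb$ satisfies $h(w)^*=\ip{k^b_w}{h}_b=b(w)^*$ for all $w$. Hence $b=h\in\Hb$ and $\|b\|_b^2\leq C$.
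\end{proof}

{\em Remark:} The choice of $p$ is a commutative version of the choice of a shortest word in \cite[Section 5]{JM}. The lifting is needed there to divide $a$ by that word and obtain a new multiplier. Here $p$ serves only as a test vector, so no division takes place. The rest of the argument is a direct form of the familiar fact that a contraction $T$ maps the range of $(I-T^*T)^{1/2}$ into that of $(I-TT^*)^{1/2}$; see \cite[Chapter I]{Sar}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-qe}, $b$ fails to be quasi-extreme exactly when $b\in\Hb$. By Propositions~\ref{prop-a} and~\ref{prop-converse}, this happens exactly when \eqref{column} holds for some nonzero multiplier $a$.
\end{proof}

\end{document}
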